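\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qn}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\inter}{int}

\title{Mergelyan's Theorem for Elliptic Systems on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lax and Malgrange extended Runge's theorem to general elliptic operators. The corresponding extension of Mergelyan's theorem fails in dimension three, and in dimension two it has been known only for special classes of equations.\\ \\
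We prove it for every linear elliptic system on a surface, of any order and with smooth complex coefficients, and more generally for every system with surjective principal symbol. The approximation holds uniformly and in $L^p$, $1\le p<\infty$, and no regularity of the boundary is required. For homogeneous systems with constant coefficients in the plane, we show that Mergelyan's polynomial theorem holds exactly when the system is equivalent to one with surjective symbol.\\ \\
The main tool is a family of Mergelyan kernels that depends holomorphically on the complex structure of the plane.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Complex approximation theory rests on two theorems. Runge's theorem approximates a function that is holomorphic in a neighbourhood of a compact set $K$. Mergelyan's theorem asks only that the function be continuous on $K$ and holomorphic in its interior, and it holds whenever $K$ has finitely many holes, however wild its boundary may be. Runge's theorem has long been known to be a general property of elliptic equations, by the work of Lax \cite{Lax} and Malgrange \cite{Mal}. Mergelyan's theorem is tied to dimension two.

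This leaves the problem of whether Mergelyan's theorem is a general property of elliptic equations \emph{in two variables}. It has been proved for a number of particular equations, most of them with constant coefficients, and for general operators under additional conditions on $K$. To our knowledge the general case has remained open. We answer it in the affirmative (the full statement is Thm.~\ref{Main}).

\begin{thm}
Let $P$ be a linear elliptic system of any order with smooth coefficients on a surface $X$, and let $K\subset X$ be a compact set whose complement has finitely many components. Then every continuous section on $K$ that satisfies $Pv=0$ in the interior of $K$ is a uniform limit of smooth solutions defined in neighbourhoods of $K$.
\end{thm}

Section \ref{Back} fixes the class of operators, which also contains underdetermined systems and systems of mixed order. It reviews the earlier results and recalls the duality on which the proof is based.

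In Section \ref{Kern} we construct Mergelyan's kernel simultaneously for all linear complex structures of the plane, in such a way that it depends holomorphically on the structure (Prop.~\ref{Kernel}). This is done by solving a Beltrami equation. Holomorphic dependence allows us to substitute a matrix for the parameter, and the outcome is a pointwise inequality of Hardy type for arbitrary systems (Thm.~\ref{Hardy}).

Section \ref{Appr} contains the proof of the main theorem. We then show that under the hypotheses of the Lax--Malgrange theorem the approximating solutions can be taken global (Thm.~\ref{Global}). In Subsection \ref{Const} we determine all homogeneous systems with constant coefficients in the plane for which Mergelyan's polynomial theorem is true (Thm.~\ref{Class}). Some remarks and questions conclude the paper.

\section{Systems with Surjective Symbol and Their Approximation Theory}\label{Back}
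Nothing in this section is new. We include the duality argument because we need it without any assumption of unique continuation.

We identify $x=(x_1,x_2)\in\R^2$ with $z=x_1+ix_2$. The open disc with centre $a$ and radius $R$ is $B(a,R)$, and $\D=B(0,1)$. The exponents $p$ and $q$ are always conjugate.

\subsection{The Operators}
Let $X$ be a connected smooth surface without boundary, with a fixed Riemannian metric. Let $\cB_0,\ldots,\cB_r$ be Hermitian vector bundles over $X$. We consider systems $P=(P_1,\ldots,P_r)$, where $P_j$ is a linear differential operator of order $m_j\ge1$ from $\cB_0$ to $\cB_j$ with $C^\infty$ coefficients.

\begin{dfn}
The system $P$ has \underline{surjective symbol} if the map
$$(\cB_0)_x\longrightarrow(\cB_1\oplus\cdots\oplus\cB_r)_x$$
formed by the principal symbols of $P_1,\dots,P_r$ is onto for every $x\in X$ and every real covector $\xi\ne0$ at $x$.
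\end{dfn}

Every determined elliptic system is of this kind. So are the divergence, the equilibrium equation $\operatorname{div}S=0$ for symmetric tensors, and the compatibility equation of plane elasticity.

\begin{dfn}
Let $K\subset X$ be compact. For $1\le p<\infty$, the space $A^p(K)$ consists of the sections $v\in L^p(K,\cB_0)$ with $Pv=0$ in $\inter K$, in the sense of distributions. The space $A^\infty(K)$ consists of the \underline{continuous} sections on $K$ with the same property, and carries the uniform norm.
\end{dfn}

\subsection{Earlier Results}
The model for our work is the following theorem \cite{Mer}.

\begin{thm}[Mergelyan]
Let $P=\bar\partial$, and let $K\subset\C$ be a compact set such that the diameters of the components of $\C\setminus K$ have a positive lower bound. Then the functions holomorphic near $K$ are dense in $A^\infty(K)$. If $\C\setminus K$ is connected, the polynomials are dense.
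\end{thm}

The harmonic analogue of the last statement is older and is due to Walsh and Lebesgue. Bishop \cite{Bis} extended the theorem to Riemann surfaces. Carmona \cite{Car} treated polyanalytic functions, and Paramonov and Fedorovskiy \cite{PF} treated homogeneous scalar equations of second order with constant coefficients. For homogeneous scalar equations with constant coefficients much finer results are now available, notably those of Mazalov \cite{Maz1,Maz2}; see the survey \cite{MPF}. The results for second order systems with constant coefficients are surveyed in \cite{BF}. For Pascali systems, which are perturbations of $\bar\partial$ by terms of order zero, Drinovec Drnov\v sek and Kuzman \cite{DK} proved a theorem of Mergelyan type on the more special class of admissible sets.

For general operators, Browder \cite{Bro} obtained approximation on closed domains under regularity assumptions on the boundary. Tarkhanov proved an analogue of Vitushkin's capacitary theorem for homogeneous elliptic systems with constant coefficients \cite{Tar1}, and developed the approximation theory of systems with surjective symbol \cite{Tar2}.

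For $1<p<\infty$, Calder\'on--Zygmund estimates reduce the problem to a stability question for Sobolev spaces that does not involve the operator. This is the approach of Havin, Bagby, Polking and Hedberg \cite[Ch.~11]{AH}, and our main theorem in that range is within its reach. These estimates fail for $p=1$ and for the uniform norm, and it is in these two cases that a new argument is needed.

\subsection{The Transposed Equation}
Let $P^t$ be the transpose of $P$ with respect to the area measure. It acts on tuples $V=(V_1,\ldots,V_r)$ of sections of the bundles $\cB_j^*$. For $Z\subset X$ let $\cE'(Z)$ be the space of distributional tuples $V$ with compact support in $Z$, and let $\cN(Z)$ be the kernel of $P^t$ on $\cE'(Z)$. We abbreviate
$$[V]=\sum_j\sum_{l<m_j}|\nabla^lV_j|\;.$$

Suppose that $P$ has surjective symbol. Let $\Lambda$ be a diagonal elliptic pseudodifferential operator whose $j$-th entry has order $-m_j$. Then $P^t\Lambda$ has order zero and injective symbol, so it has a left parametrix (see \cite[Sect.~18.1 and 19.5]{Hor3}). It follows that
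\begin{equation}\label{Param}
V=\mathcal GP^tV+\mathcal SV\;,
\end{equation}
where $\mathcal G$ and $\mathcal S$ are properly supported, the $j$-th row of $\mathcal G$ has order $-m_j$, and $\mathcal S$ is smoothing. We record three standard consequences, for a compact set $Z$.
\begin{enumerate}
\item[(E1)] Local solutions of $P^tV=0$ are smooth, and $\dim\cN(Z)<\infty$.
\item[(E2)] If $V\in\cE'(Z)$ and $P^tV\in H^s$, then there is a $V'\in V+\cN(Z)$ with $\|V'\|_{H^s}\le C_{s,Z}\|P^tV\|_{H^s}$.
\item[(E3)] Let $V\in\cE'(Z)$. If $P^tV\in L^q$ with $1<q\le\infty$, then $[V]\in L^q$. If $P^tV$ is a measure, then $[V]\in L^1$.
\end{enumerate}
The first two follow from \eqref{Param}, pseudolocality and the compactness of $\mathcal S$. The third holds because an operator of order $-1$ on a surface has a kernel of size $O(\dist(x,y)^{-1})$.

We say that $P^t$ has the \emph{unique continuation property} if a solution of $P^tV=0$ on a connected open set vanishes as soon as it vanishes on a nonempty open subset.

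\begin{lemma}\label{Dual}
Let $P$ have surjective symbol, and let $T$ be a distributional section of $\cB_0^*$ supported in a compact set $K$. In each of the following cases, $T=P^tV$ for some $V\in\cE'(K)$.
\begin{enumerate}
\item[(a)] $T$ annihilates all smooth solutions of $Pv=0$ defined near $K$.
\item[(b)] $T$ annihilates all smooth solutions on $X$, the surface $X$ is not compact, $P^t$ has the unique continuation property, and no component of $X\setminus K$ is relatively compact.
\end{enumerate}
\end{lemma}
\begin{proof}
We follow Malgrange \cite{Mal}. First, $P^t\cE'(Z)$ is weak-$*$ closed in the dual of $C^\infty(X,\cB_0)$ for every compact $Z$. Since $C^\infty(X,\cB_0)$ is a separable Fr\'echet space, the Krein--\v Smulian theorem reduces this to sequential closedness. A convergent sequence $P^tV_n$ is bounded in some $H^s$. By (E2) we may take the $V_n$ bounded in $H^s$, and a weak limit point is the required preimage.

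(a) Let $Z_n$ be compact neighbourhoods decreasing to $K$. A smooth section annihilated by $P^t\cE'(Z_n)$ solves $Pv=0$ on $Z_n$, so it is annihilated by $T$. By the bipolar theorem, $T=P^tV_n$ with $V_n\in\cE'(Z_n)$. The finite dimensional spaces $\cN(Z_n)$ decrease to $\cN(K)$, so $\cN(Z_{n_0})=\cN(K)$ for some $n_0$. For $n\ge n_0$ we get $V_{n_0}-V_n\in\cN(K)$. Hence $V_{n_0}$ is supported in every $Z_n$, and therefore in $K$.

(b) Here $P^t\cE'(X)$ is closed as well. Indeed, the members of a convergent sequence $P^tV_n$ are supported in a fixed compact set $Z$. By unique continuation, $V_n$ vanishes on each component of $X\setminus Z$ that is not relatively compact. The union of $Z$ with the remaining components is compact, so the first paragraph applies. The bipolar theorem gives $T=P^tV$ with $V\in\cE'(X)$, and unique continuation shows that $V=0$ on $X\setminus K$.
\end{proof}

\subsection{Quasiconformal and Univalent Maps}
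We need the following facts on the Beltrami equation \cite{AB,AIM}.

\begin{thm}[Ahlfors--Bers, Bojarski]\label{QC}
Let $\mu$ be measurable on $\C$ with $|\mu|\le1$. For $t\in\D$ there is a unique quasiconformal homeomorphism $w_t$ of $\C$ that fixes $0$ and $1$ and satisfies $\bar\partial w_t=t\mu\,\partial w_t$. The function $w_t(u)$ is continuous in $(t,u)$ and holomorphic in $t$. For each $\kappa<1$ there are $C_0,\beta>0$, independent of $\mu$, such that for $|t|\le\kappa$
$$|w_t(u)|\ge C_0^{-1}\quad(|u|\ge1)\;,\qquad |w_t(u)|\le C_0\quad(|u|\le2)\;,$$
and $\area w_t(A)\le C_0(\area A)^\beta$ for all measurable $A\subset\{|u|\le2\}$.
\end{thm}

Two quasiconformal maps of a domain with the same Beltrami coefficient differ by post-composition with a conformal map.

Finally, let $\varphi(u)=cu+O(1)$ be univalent in $\{|u|>1\}$, and let $E$ be the set that it omits. Classical distortion theorems \cite{Dur} give $\diam E\le4|c|$ and $|\varphi'(u)|\ge|c|(1-|u|^{-2})$. Together with Koebe's $\frac14$-theorem they yield
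\begin{equation}\label{Koebe}
\dist(\varphi(u),E)\ge\tfrac1{16}\,(\diam E)\,(|u|-1)(1-|u|^{-2})\;.
\end{equation}

\section{Holomorphic Families of Mergelyan Kernels}\label{Kern}
For $\tau\in\C\setminus\R$ put
$$x_\tau=x_1+\tau x_2\;,\qquad D_\tau=\partial_2-\tau\partial_1\;,$$
and let $\sg\tau$ be the sign of $\operatorname{Im}\tau$. The solutions of $D_\tau f=0$ are the holomorphic functions of $x_\tau$. In this variable the Cauchy--Pompeiu formula reads
\begin{equation}\label{CP}
\int\frac{D_\tau U(x)}{(x-a)_\tau}\,dx=2\pi i\,(\sg\tau)\,U(a)\;,\qquad U\in C_c^\infty(\R^2)\;.
\end{equation}
We shall compare kernels with the integrable function
$$k(x)=\frac1{|x|(1+|x|)^2}\;,\qquad k_R(x)=R^{-2}k(x/R)\;.$$

\subsection{Construction of the Kernels}
For a single value of $\tau$, estimate \eqref{K1} below is Mergelyan's lemma \cite{Mer}, and formula \eqref{DefQ} is his. What we add is holomorphic dependence on $\tau$. Estimate \eqref{K3} is a form of the known higher integrability of derivatives of conformal maps (see \cite{Bre}).

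\begin{prop}\label{Kernel}
Let $\Gamma\subset\C\setminus\R$ be compact. There are $C>0$ and $s>2$, depending only on $\Gamma$, with the following property. Let $E\subset\D$ be a Jordan arc with $\diam E\ge\frac12$, and let $|a|\le2$. Then there is a continuous function $Q(\tau,x)$ on $(\C\setminus\R)\times(\R^2\setminus E)$, holomorphic in $\tau$ and smooth in $x$, with $D_\tau Q=0$, such that for $\tau\in\Gamma$ the functions $Q$ and $H=1/(x-a)_\tau-Q$ satisfy
\begin{align}
|H(\tau,x)|&\le Ck(x-a)\;,\label{K1}\\
|x-a|\,|\nabla_xH(\tau,x)|&\le Ck(x-a)+4\,|\nabla_xQ(\tau,x)|\,\mathbf 1_{2\D}(x)\;,\label{K2}\\
\int_{2\D\setminus E}|\nabla_xQ(\tau,x)|^s\,dx&\le C\;.\label{K3}
\end{align}
\end{prop}
\begin{proof}
It suffices to treat the upper half-plane, because in the lower one we may put $Q(\tau,x)=\overline{Q(\bar\tau,x)}$. For $\operatorname{Im}\tau>0$ we have
$$x_\tau=\alpha\,\zeta_t(z)\;,\qquad \zeta_t(z)=z+t\bar z\;,\qquad \alpha=\frac{1-i\tau}2\;,\qquad t=\frac{1+i\tau}{1-i\tau}\in\D\;.$$
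All estimates below are uniform in $E$ and $a$, and in $\tau$ on compact sets. On such a set $|t|\le\kappa<1$, so the maps $\zeta_t$ are uniformly bi-Lipschitz.

\emph{Step 1: a family of univalent functions.} Let $\varphi$ be a conformal map of $\{|u|>1\}$ onto $\C\setminus E$ with $\varphi(\infty)=\infty$. Put $\mu=\overline{\varphi'}/\varphi'$ for $|u|>1$ and $\mu=0$ elsewhere, and let $w_t$ be given by Theorem \ref{QC}. On $\{|u|>1\}$ the maps $w_t$ and $\zeta_t\circ\varphi$ both have Beltrami coefficient $t\mu$. Therefore the formula
\begin{equation}\label{Deff}
f_t(\zeta_t(z))=\frac1{w_t(\varphi^{-1}(z))}\;,\qquad z\in\C\setminus E\;,
\end{equation}
defines a univalent holomorphic function $f_t$ on the complement of $E_t=\zeta_t(E)\subset2\D$. It satisfies $|f_t|\le C_0$ and $f_t(\infty)=0$. By Cauchy's estimates,
\begin{equation}\label{Laurent}
f_t(\zeta)=c_t\zeta^{-1}+d_t\zeta^{-2}+O(|\zeta|^{-3})\qquad(|\zeta|\ge3)\;,
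\end{equation}
where $c_t$, $d_t$ and the implied constant are uniformly bounded.

The right side of \eqref{Deff} is holomorphic in $t$ for each fixed $z$. By \eqref{Laurent}, the limits
$$c_t=\lim_{z\to\infty}\zeta_t(z)f_t(\zeta_t(z))\;,\qquad d_t=\lim_{z\to\infty}\big(\zeta_t(z)^2f_t(\zeta_t(z))-c_t\zeta_t(z)\big)$$
are locally uniform in $t$. Hence $c_t$ and $d_t$ are holomorphic in $t$.

The image of $f_t$, with the value at $\infty$ included, contains $B(0,1/C_0)$. So the function
$$u\longmapsto f_t^{-1}\big(1/(C_0u)\big)=C_0c_tu+O(1)$$
is univalent in $\{|u|>1\}$ and omits $E_t$. It follows that $4C_0|c_t|\ge\diam E_t\ge(1-\kappa)/2$, so $c_t$ is bounded away from zero.

\emph{Step 2: the kernel.} With $h=f_t(\zeta_t(z))/c_t$, define
\begin{equation}\label{DefQ}
Q(\tau,x)=\frac1\alpha\Big(h+\Big(\zeta_t(a)-\frac{d_t}{c_t}\Big)h^2\Big)\;.
\end{equation}
This function is continuous and uniformly bounded. It is holomorphic in $\tau$ for fixed $x$, and holomorphic in $\zeta=\zeta_t(z)$ for fixed $\tau$. For large $|\zeta|$, both $\alpha Q$ and $\alpha/(x-a)_\tau$ equal $\zeta^{-1}+\zeta_t(a)\zeta^{-2}+O(|\zeta|^{-3})$. This proves \eqref{K1}.

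Cauchy's estimates now give $|\nabla H|\le C|x|^{-4}$ for large $|x|$, and $|\nabla Q|\le C$ for $|x|\ge2$. Since the gradient of $1/(x-a)_\tau$ is $O(|x-a|^{-2})$, we obtain \eqref{K2}.

\emph{Step 3: integrability of the gradient.} We have $|\nabla Q|\le C|f_t'\circ\zeta_t|$. For $j\ge0$ let $A_j=\{2^{-j-1}<|u|-1\le2^{-j}\}$ and $\Omega_j=\zeta_t(\varphi(A_j))$. By \eqref{Koebe}, the distance from $\Omega_j$ to $E_t$ is at least $C^{-1}4^{-j}$. Hence $|f_t'|\le C4^j$ on $\Omega_j$. Since $f_t$ is univalent and $|w_t|\ge C_0^{-1}$ on $A_j$,
$$\int_{\Omega_j}|f_t'|^2=\area f_t(\Omega_j)\le C\area w_t(A_j)\le C2^{-j\beta}\;.$$
For $s=2+\beta/4$ this gives $\int_{\Omega_j}|f_t'|^s\le C2^{-j\beta/2}$, which is summable. On the remaining set $\varphi(\{|u|>2\})$ the gradient of $Q$ is bounded, again by \eqref{Koebe}. This proves \eqref{K3}.
\end{proof}

\subsection{First Order Systems}
A first order elliptic system cannot in general be treated one component at a time. For the system $\bar\partial U_1=g_1$, $\bar\partial U_2-\partial U_1=g_2$, this would require an $L^1$ bound for $\partial U_1$ in terms of $g_1$, and there is none. With variable coefficients, moreover, the characteristic roots may cross. We avoid both difficulties by integrating the kernels against a resolvent.

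\begin{prop}\label{First}
Let $\mathcal J$ be a compact set of complex $n\times n$ matrices without real eigenvalues. There are $\lambda_0,C>0$ with the following property. Let $J:\R^2\to\mathcal J$ be $\lambda$-Lipschitz with $\lambda\le\lambda_0$, and let $E\subset\D$ be a Jordan arc with $\diam E\ge\frac12$. If $U\in C_c^\infty(\R^2\setminus E,\C^n)$ and $g=\partial_2U-J\partial_1U$, then
$$|U(a)|\le C\int k(x-a)\big(|g(x)|+\lambda|U(x)|\big)\,dx\qquad(|a|\le2)\;.$$
\end{prop}
\begin{proof}
Let $\Gamma$ consist of two positively oriented circles, one in each component of $\C\setminus\R$, which together enclose all eigenvalues of all matrices in $\mathcal J$. Fix $a$, and take $Q$, $H$ and $s$ from Proposition \ref{Kernel}. Since $U$ has compact support in $\R^2\setminus E$, we have $\int Q\,D_\tau U\,dx=0$. Thus \eqref{CP} remains true with $H$ in place of the Cauchy kernel.

Put $J_0=J(a)$ and
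$$g_0=\partial_2U-J_0\partial_1U=g+(J-J_0)\partial_1U\;.$$
Then $D_\tau U=g_0-(\tau-J_0)\partial_1U$, so for $\tau\in\Gamma$
$$2\pi i\,(\tau-J_0)^{-1}U(a)=(\sg\tau)(\tau-J_0)^{-1}\int Hg_0\,dx-(\sg\tau)\int H\,\partial_1U\,dx\;.$$
The last term is holomorphic in $\tau$ on all of $\C\setminus\R$, so its integral over $\Gamma$ vanishes. The integral of $(\tau-J_0)^{-1}$ over $\Gamma$ is $2\pi i$ times the identity. Therefore
\begin{equation}\label{Repr}
U(a)=\frac1{(2\pi i)^2}\oint_\Gamma(\sg\tau)(\tau-J_0)^{-1}\Big(\int H(\tau,x)g_0(x)\,dx\Big)d\tau\;.
\end{equation}

Near $a$, the function $H(J-J_0)$ is bounded, and if $a\notin E$ its gradient there is $O(|x-a|^{-1})$. So it belongs to $W^{1,1}_{\mathrm{loc}}(\R^2\setminus E)$, and we may integrate by parts. By \eqref{K1}--\eqref{K3} and H\"older's inequality,
\begin{align*}
\Big|\int H(J-J_0)\partial_1U\,dx\Big|&\le\lambda\int\big(|H|+|x-a||\nabla H|\big)|U|\,dx\\
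&\le C\lambda\,(k*|U|)(a)+C\lambda\|U\|_{L^{s'}(2\D)}\;,
\end{align*}
where $s'<2$ is conjugate to $s$. The resolvents in \eqref{Repr} are uniformly bounded. Writing $G=|g|+\lambda|U|$, we obtain
\begin{equation}\label{Absorb}
|U(a)|\le C(k*G)(a)+C\lambda\|U\|_{L^{s'}(2\D)}\qquad(|a|\le2)\;.
\end{equation}
Because $s'<2$, we have $\|k(x-\cdot)\|_{L^{s'}(2\D)}\le C(1+|x|)^{-3}$. Take the $L^{s'}(2\D)$ norm of \eqref{Absorb} with respect to $a$ and use Minkowski's inequality. If $\lambda_0$ is small, the last term can be absorbed, and
$$\|U\|_{L^{s'}(2\D)}\le C\int(1+|x|)^{-3}G(x)\,dx\;.$$
Finally, $(1+|x|)^{-3}\le Ck(x-a)$ for $|a|\le2$. Substitution in \eqref{Absorb} completes the proof.
\end{proof}

\subsection{Systems of Any Order: A Hardy Inequality}
Let $P$ have surjective symbol. Near a given point $x_0\in X$, choose coordinates and trivialize the bundles. We absorb the area density into the trivializations of the dual bundles, so that all pairings are taken with Lebesgue measure. After relabelling we may assume that each $V_j$ is a scalar function. Then
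$$P^tV=\sum_{j=1}^rA_j(x,\partial)V_j+(\text{terms bounded by }C[V])\;,$$
where $A_j(x,\xi)\in\C^N$ is homogeneous of degree $m_j$ in $\xi$, and $N$ is the rank of $\cB_0$. The vectors $A_1,\ldots,A_r$ are linearly independent for real $\xi\ne0$.

There is a linear map $L:\C^N\to\C^r$ such that the vectors $LA_j(x_0,\xi)$ are still independent for all real $\xi\ne0$. Indeed, the union of the spans of the $A_j(x_0,\xi)$ is a smooth image of $S^1\times\C^r$. If $N>r$, then $2r+1<2N$, so this union misses some vector $e$. Passing to $\C^N/\C e$ preserves independence, and we repeat the step until the dimension is $r$.

By continuity, the vectors $LA_j(x,\xi)$ are independent for all real $\xi\ne0$ and all $x$ in the closure of a small coordinate disc $\Delta$ around $x_0$. We call such a disc \emph{adapted}.

\begin{thm}\label{Hardy}
For every adapted disc $\Delta$ there are $R_0,C>0$ with the following property. Let $V\in C_c^\infty(\Delta)$ and $R\le R_0$. Suppose that $B(a,R)$ contains a Jordan arc $E$ with $\diam E\ge R/2$ that is disjoint from $\supp V$. Then
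$$\sum_j\sum_{l<m_j}R^{l-m_j}|\nabla^lV_j(a)|\le C\,\big(k_R*(|P^tV|+[V])\big)(a)\;.$$
\end{thm}
\begin{proof}
Put $B=B(a,R)$ and $G=|P^tV|+[V]$. Let $U$ be the vector with components
$$U_{j,l}=\partial_1^{m_j-1-l}\partial_2^lV_j\;,\qquad0\le l<m_j\;.$$
Write $LA_j(x,\xi)=\sum_{l=0}^{m_j}b_{j,l}(x)\xi_1^{m_j-l}\xi_2^l$. Then
\begin{gather*}
\partial_2U_{j,l}-\partial_1U_{j,l+1}=0\qquad(l\le m_j-2)\;,\\
\Big|\sum_jb_{j,m_j}\partial_2U_{j,m_j-1}+\sum_j\sum_{l<m_j}b_{j,l}\partial_1U_{j,l}\Big|\le CG\;.
\end{gather*}
The vectors $b_{j,m_j}=LA_j(x,(0,1))$ form a basis of $\C^r$. Solving for $\partial_2U$, we get a system
$$\partial_2U-J(x)\partial_1U=g\;,\qquad|g|\le CG\;,$$
with $J$ smooth on $\overline\Delta$.

Suppose that $J(x)c=\tau c$. Then $c_{j,l}=\tau^lc_{j,0}$ and $\sum_jc_{j,0}\,LA_j(x,(1,\tau))=0$. For real $\tau$ this forces $c=0$, so $J(x)$ has no real eigenvalue. Extend $J$ to a Lipschitz map on $\R^2$ by composing it with the nearest point projection onto $\overline\Delta$. After rescaling $B$ to $\D$, the Lipschitz constant is $O(R)$. For small $R_0$, Proposition \ref{First} therefore gives
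\begin{equation}\label{Top}
|U(x)|\le CR\,(k_R*G)(x)\qquad(x\in B)\;.
\end{equation}
This is the required bound for $l=m_j-1$, at all points of $B$.

To descend to smaller $l$, we claim that every smooth function $W$ vanishing on $E$ satisfies
\begin{equation}\label{Riesz}
|W(x)|\le C\int_B\frac{|\nabla W(y)|}{|x-y|}\,dy\qquad(x\in B)\;.
\end{equation}
We may assume that $B=\D$ and that the projection of $E$ to the first axis contains an interval of length $\frac12$. Let $F$ be the union of the vertical chords of $\D$ over the middle third of this interval. Then $\area F\ge\frac16$. Each of these chords contains a zero of $W$, so $\int_F|W|\le2\int_\D|\nabla W|$. Hence the mean of $W$ over $F$ is bounded by the right side of \eqref{Riesz}. So is the difference between $W(x)$ and this mean, by \cite[Lemma 7.16]{GT}. This proves the claim.

The convolution of $k$ with $|x|^{-1}\mathbf 1_{2\D}$ has a logarithmic singularity at the origin and decays like $|x|^{-3}$, so it is at most $Ck$. By scaling,
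$$\int_B\frac{(k_R*G)(y)}{|x-y|}\,dy\le CR\,(k_R*G)(x)\qquad(x\in B)\;.$$
All derivatives of $V$ vanish on $E$. Starting from \eqref{Top} and applying \eqref{Riesz} repeatedly, we obtain $|\nabla^lV_j|\le CR^{m_j-l}\,k_R*G$ on $B$ for every $l<m_j$.
\end{proof}

\section{Mergelyan Approximation}\label{Appr}
\subsection{Mergelyan Approximation: Local Solutions}
We can now prove the main result.

\begin{thm}\label{Main}
Let $P$ be a system with surjective symbol on a surface $X$. Let $K\subset X$ be a compact set such that the diameters of the components of $X\setminus K$ have a positive lower bound. Then, for every $1\le p\le\infty$, the smooth solutions of $Pv=0$ defined in neighbourhoods of $K$ are dense in $A^p(K)$.
\end{thm}

As in Carleson's proof of the classical theorem \cite{Carl}, we argue by duality. A continuous functional on $L^p(K)$, $p<\infty$, is given by a section $T\in L^q$ that vanishes off $K$. A continuous functional on $C(K)$ is given by a measure $T$ on $K$. If $T$ annihilates the smooth solutions defined near $K$, then $T=P^tV$ with $V\in\cE'(K)$, by Lemma \ref{Dual}(a). By the Hahn--Banach theorem, it remains to prove the following lemma.

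\begin{lemma}\label{Green}
Let $P$, $K$ and $p$ be as in Theorem \ref{Main}, and let $V\in\cE'(K)$. Suppose that $T=P^tV$ belongs to $L^q$ if $p<\infty$, and is a measure if $p=\infty$. Then $\langle T,v\rangle=0$ for all $v\in A^p(K)$.
\end{lemma}
\begin{proof}
\emph{Step 1: localization.} By (E3) we have $[V]\in L^q$. If $\chi$ is a smooth function, then $|P^t(\chi V)-\chi T|\le C[V]$, so $\chi V$ satisfies the same hypotheses as $V$. Using a partition of unity, we may assume that $Z=\supp V$ lies in an adapted disc $\Delta$. From now on we work in its coordinates.

Fix a compact neighbourhood $Z'\subset\Delta$ of $Z$. Without changing $v$ on $K\cap Z'$, we replace it by an element of $L^p(\R^2)$ if $p<\infty$, and of $C_c(\R^2)$ if $p=\infty$. This does not affect $\langle T,v\rangle$, and $Pv=0$ still holds in $\inter K\cap\inter Z'$.

\emph{Step 2: smoothing.} Let $V_\delta=\rho_\delta*V$, where $\rho_\delta$ is a standard mollifier supported in $B(0,\delta)$. We claim that for small $\delta$
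\begin{equation}\label{Fried}
\|P^tV_\delta\|_q+\|[V_\delta]\|_q\le M\;,
\end{equation}
with $M$ independent of $\delta$. This is Friedrichs' lemma. Indeed, $P^tV$ is a sum of terms $bW$ and $\partial_i(bW)$, where $b$ is smooth and $W\in L^q$ is a derivative of some $V_j$ of order less than $m_j$. We have
\begin{multline*}
\partial_i\big(b\,(\rho_\delta*W)-\rho_\delta*(bW)\big)(x)\\
=\partial_ib(x)\,(\rho_\delta*W)(x)+\int\partial_i\rho_\delta(x-y)\big(b(x)-b(y)\big)W(y)\,dy\;,
\end{multline*}
and the $L^q$ norm of the right side is at most $C\|W\|_q$. Hence $P^tV_\delta-\rho_\delta*T$ is bounded in $L^q$, which gives \eqref{Fried}.

Now $P^tV_\delta\to T$ as distributions, and $v$ is a limit of test functions in the norm $\|\cdot\|_p$. So \eqref{Fried} implies that $\langle P^tV_\delta,v\rangle\to\langle T,v\rangle$.

\emph{Step 3: the boundary layer.} Put $O=\Delta\setminus K$. For small $\varepsilon>0$, consider the compact, possibly empty, set
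$$N_\varepsilon=\{a:\ \dist(a,Z)\le\varepsilon,\ \dist(a,O)\le2\varepsilon\}\;.$$
Given $a\in N_\varepsilon$, choose $y\in O$ with $|y-a|<3\varepsilon$. If $\varepsilon$ is small enough, independently of $a$, the closed disc $\overline B(y,3\varepsilon)$ lies in $\inter Z'$ and is too small to contain a component of $X\setminus K$. So there is a polygonal Jordan arc in $O\cap\overline B(y,3\varepsilon)$ joining $y$ to the boundary of this disc. The arc has diameter at least $3\varepsilon$ and lies in $B(a,6\varepsilon)$.

The same arc serves for all centres close to $a$. Thus finitely many arcs suffice for all of $N_\varepsilon$. If $\delta<\varepsilon$ is small enough, they are all disjoint from $\supp V_\delta$. We apply Theorem \ref{Hardy} with $R=6\varepsilon$. Since $\|k_R\|_1=\|k\|_1$, Young's inequality and \eqref{Fried} give
\begin{equation}\label{Layer}
\|\nabla^l(V_\delta)_j\|_{L^q(N_\varepsilon)}\le CM\varepsilon^{m_j-l}\qquad(l<m_j)\;,
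\end{equation}
with $C$ independent of $\varepsilon$ and $\delta$.

\emph{Step 4: cutting off.} Choose a smooth function $\theta$ with $|\nabla^l\theta|\le C_l\varepsilon^{-l}$ that equals $1$ where $\dist(x,O)\le\varepsilon$ and vanishes where $\dist(x,O)\ge2\varepsilon$. Then $\theta V_\delta$ is supported in $N_\varepsilon$. By the Leibniz rule, \eqref{Fried} and \eqref{Layer},
$$\|P^t(\theta V_\delta)\|_q\le CM\;,\qquad\|\theta V_\delta\|_q\le CM\varepsilon\;.$$
On the other hand, $(1-\theta)V_\delta$ is a test section supported in $\inter K\cap\inter Z'$, where $Pv=0$. So for every $v_1\in C_c^\infty(\R^2,\C^N)$,
\begin{align*}
|\langle P^tV_\delta,v\rangle|&=|\langle P^t(\theta V_\delta),v-v_1\rangle+\langle\theta V_\delta,Pv_1\rangle|\\
&\le CM\|v-v_1\|_p+CM\varepsilon\|Pv_1\|_{L^p(Z')}\;.
\end{align*}
Letting first $\delta\to0$ and then $\varepsilon\to0$, we get $|\langle T,v\rangle|\le CM\|v-v_1\|_p$. The right side can be made arbitrarily small. The lemma follows, and with it Theorem \ref{Main}.
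\end{proof}

\subsection{Mergelyan Approximation: Global Solutions}
The next theorem says that on a surface the hypotheses of the Lax--Malgrange theorem already imply the conclusion of Mergelyan's.

\begin{thm}\label{Global}
Let $P$ be a system with surjective symbol on a noncompact surface $X$, and suppose that $P^t$ has the unique continuation property. Let $K\subset X$ be a compact set such that no component of $X\setminus K$ is relatively compact. Then, for every $1\le p\le\infty$, the smooth solutions of $Pv=0$ on $X$ are dense in $A^p(K)$.
\end{thm}
\begin{proof}
We may assume that $K$ is not empty. Let $Z$ be a compact neighbourhood of $K$. Each component of $X\setminus K$ has a boundary point in $K$ and meets $X\setminus Z$. So its diameter is at least $\dist(K,X\setminus Z)>0$, and Lemma \ref{Green} applies to $K$.

A functional that annihilates the global solutions has the form $P^tV$ with $V\in\cE'(K)$, by Lemma \ref{Dual}(b). By Lemma \ref{Green} it annihilates $A^p(K)$. The Hahn--Banach theorem concludes the proof.
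\end{proof}

Unique continuation is automatic when the coefficients are real analytic. In that case $LP^tV=0$ is, in an adapted analytic chart, a determined elliptic system in the sense of Douglis and Nirenberg, and its solutions are real analytic.

\subsection{Mergelyan Approximation: Polynomial Solutions}\label{Const}
We now show that for homogeneous systems with constant coefficients the condition on the symbol is also necessary, once it is read correctly.

Let $S=\C[\xi_1,\xi_2]$. Consider a nonzero system
$$a_j(\partial)v=0\;,\qquad j=1,\dots,r\;,\qquad v:\R^2\to\C^N\;,$$
where each row $a_j\in S^N$ is homogeneous of some positive degree. No assumption is made on the symbol. The solutions, and hence the spaces $A^p(K)$, depend only on the graded submodule $\cM\subset S^N$ generated by the rows.

\begin{thm}\label{Class}
For each $1\le p\le\infty$ the following are equivalent.
\begin{enumerate}
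\item[(a)] For every compact $K\subset\R^2$ with connected complement, the polynomial solutions are dense in $A^p(K)$.
\item[(b)] If $\ell\ne0$ is a real linear form, $b\in S^N$ and $\ell b\in\cM$, then $b\in\cM$.
\item[(c)] $\cM$ is generated by homogeneous rows that are linearly independent at every $\xi\in\R^2\setminus\{0\}$.
\end{enumerate}
\end{thm}
\begin{proof}
We use the perfect pairing $(b,u)\mapsto b(\partial)u$ between homogeneous rows of degree $n$ and homogeneous $\C^N$-valued polynomials of degree $n$. Such a polynomial $u$ is a solution if and only if it annihilates $\cM_n$, the part of $\cM$ of degree $n$. This is because a homogeneous polynomial vanishes if its derivatives of top order do.

(a) $\Rightarrow$ (b). Suppose that $\ell b\in\cM$ and $b\notin\cM$. We may take $b$ homogeneous. Then there is a polynomial solution $u$ with $b(\partial)u=1$. Let $K$ consist of two disjoint closed discs, one of which is a translate of the other in the direction of the vector field $\ell(\partial)$. Define $v\in A^p(K)$ to be $u$ on the first disc and $0$ on the second.

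For any polynomial solution $w$ we have $\ell(\partial)b(\partial)w=0$, so $b(\partial)w$ is invariant under the translation. This property passes to distributional limits on $\inter K$. But $b(\partial)v$ equals $1$ on one disc and $0$ on the other. Hence $v$ cannot be approximated.

(b) $\Rightarrow$ (c). By (b), the module $\cM/\xi_1\cM$ embeds in $\C[\xi_2]^N$. So it is a free $\C[\xi_2]$-module with a finite homogeneous basis. Lift this basis to homogeneous rows $e_j\in\cM$ of degrees $n_j$. They generate $\cM$, by induction on the degree. They are also independent over $S$: the coefficients of a relation are divisible by $\xi_1$, and after division we again have a relation. Thus the $e_j$ form a basis of $\cM$.

Suppose that $\sum c_je_j(\xi^0)=0$ for some real $\xi^0\ne0$. Choose nonzero real linear forms $\ell,\ell'$ with $\ell(\xi^0)=0$ and $\ell'(\xi^0)=1$, and let $n=\max n_j$. The homogeneous row $\sum c_j(\ell')^{n-n_j}e_j$ vanishes at $\xi^0$, so it equals $\ell b$ for some row $b$. By (b) we have $b\in\cM$. Expanding $b$ in the basis, we see that $\ell$ divides each $c_j(\ell')^{n-n_j}$. Hence all $c_j$ vanish.

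(c) $\Rightarrow$ (a). The rows in (c) have positive degree, since $\cM_0=0$. They define a system with surjective symbol and constant coefficients. By Theorem \ref{Global}, the smooth solutions on $\R^2$ are dense in $A^p(K)$. For any system with constant coefficients, the smooth solutions on $\R^2$ are locally uniform limits of sums of exponential-polynomial solutions. This is the approximation theorem of Ehrenpreis, Malgrange and Palamodov \cite[Sect.~7.6]{HorSCV}. Exponential-polynomial solutions are entire, and their Taylor polynomials are again solutions because the rows are homogeneous.
\end{proof}

Condition (b) is automatic for the compatibility equations of an operator. This gives a density theorem with no ellipticity assumption at all.

\begin{cor}
Let $\mathbb A$ be any matrix of homogeneous differential operators of order $m$ with constant coefficients, and let $u$ be a distribution on a bounded Jordan domain $\Omega\subset\R^2$. If $\mathbb Au\in L^p(\Omega)$ with $1\le p<\infty$, there are polynomials $u_n$ with $\mathbb Au_n\to\mathbb Au$ in $L^p(\Omega)$. If $\mathbb Au$ extends continuously to $\overline\Omega$, they can be chosen so that the convergence is uniform.
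\end{cor}
\begin{proof}
We may assume that the ranges of the matrices $\mathbb A(\xi)$ span the target space $\C^N$. Then the graded module $\cM=\{b\in S^N:b\mathbb A=0\}$ has $\cM_0=0$, and it clearly satisfies (b).

The set $K=\overline\Omega$ has connected complement and interior $\Omega$. The field $\mathbb Au$ belongs to $A^p(K)$; for $p<\infty$ we extend it by zero to $\partial\Omega$. So it is a limit of polynomial solutions of $\cM$, by Theorem \ref{Class}, or by the Weierstrass theorem if $\cM=0$.

A homogeneous row $b$ of degree $n$ annihilates $\mathbb Aw$ for all homogeneous $w$ of degree $n+m$ exactly when $b\mathbb A=0$. By duality, every polynomial solution of $\cM$ has the form $\mathbb Aw$ with $w$ a polynomial.
\end{proof}

For $\mathbb A=\nabla^m$ and $p<\infty$ this recovers a result of Nandi, Rajala and Schultz \cite[Cor.~1.3]{NRS}, whose first order case goes back to Lewis \cite{Lew} and to Koskela and Zhang \cite{KZ}. The corollary also covers the symmetric gradient, for example, and arbitrary lists of derivatives of order $m$. It makes no claim about derivatives of lower order.

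\subsection{Mergelyan Approximation: Remarks and Questions}
\subsubsection{The hypotheses on the set}
Some condition on $K$ is needed in Theorem \ref{Main}, as the Swiss cheese shows for $\bar\partial$. The dimension is also essential: in $\R^3$, uniform harmonic approximation can fail on compact sets with connected complement (see \cite{MPF}). For particular operators, on the other hand, much less is needed than we assume. Mazalov \cite{Maz1} proved that no condition on $K$ is required for uniform approximation by solutions of a homogeneous scalar elliptic equation with constant coefficients and locally bounded fundamental solution. Our theorem does not contain that result, and it does not describe all admissible sets $K$ for a given $P$.

\subsubsection{Rough coefficients}
Proposition \ref{First} uses only Lipschitz continuity of $J$, and it uses it only in the integration by parts.

\begin{qn}
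Does Theorem \ref{Main} hold for first order elliptic systems with H\"older continuous coefficients?
\end{qn}

\subsubsection{Norms with derivatives}
For scalar equations with constant coefficients there are also results on approximation in $C^l$ norms \cite{MPF}. In our setting these would require a version of Theorem \ref{Hardy} in which $P^tV$ is a sum of derivatives of measures.

\begin{qn}
Under the hypotheses of Theorem \ref{Main}, let $v\in C^l(X)$ with $l<\min m_j$, and suppose that $Pv=0$ in $\inter K$. Can the $l$-jet of $v$ be approximated uniformly on $K$ by jets of solutions defined near $K$?
\end{qn}

\end{document}
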